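\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\de{\delta}
\def\la{\lambda}
\def\SU{\mathrm{SU}}
\def\sltwo{\mathfrak{sl}_2}

\title{Bounds on the $q$-binomial coefficients via averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Pak--Panova lower bound on the differences of
consecutive coefficients of $\binom{m+\ell}{m}_q$. The main step is a
dimension count for the invariants of a binary form, obtained by averaging
squares over~$\SU(2)$. The proof also raises the base of the exponent
from $2$ to $3\sqrt3/2\approx 2.598$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The \emph{$q$-binomial coefficients} are easy to expand, yet neighboring
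terms of the expansion are notoriously hard to compare. Write
$$
\binom{m+\ell}{m}_q \,=\, \prod_{i=1}^{\ell}\frac{1-q^{m+i}}{1-q^i}
\,=\, \sum_{k=0}^{\ell m}p_k(\ell,m)\,q^k ,
$$
so that $p_k(\ell,m)$ counts partitions of $k$ inside an $\ell\times m$
rectangle. With $p_{-1}=0$, let
$$
\de_k(\ell,m)\,:=\,p_k(\ell,m)-p_{k-1}(\ell,m),\qquad 0\le k\le \ell m/2 .
$$
Sylvester~\cite{Syl} showed in 1878 that these numbers are nonnegative.
Their positivity for $\ell,m\ge 8$ and $k\ge2$, known as \emph{strict
unimodality}, had to wait until 2013~\cite{PP1}. Zanello~\cite{Zan} and
Dhand~\cite{Dha} soon gave combinatorial proofs, along with lower bounds
polynomial in~$k$. Pak and Panova then obtained a far stronger estimate.

\begin{thm}[{\cite[Thm.~1.3]{PP2}, \cite[Thm.~1.2]{PP3}}]\label{t:main}
Let $m\ge\ell\ge8$ and $2\le k\le \ell m/2$, and put $s=\min\{2k,\ell^2\}$. Then
$$
\de_k(\ell,m)\,>\,A\,\frac{2^{\sqrt s}}{s^{9/4}}\,,\qquad\text{where}\quad A=0.004 .
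$$
\end{thm}

Their proof interprets $\de_k(\ell,m)$ as a Kronecker coefficient. For a
square, it bounds this coefficient by a character of the symmetric group.
The character is estimated by Almkvist's analytic results on partitions
into distinct odd parts~\cite{Alm}, with a computer verification for squares
of side up to about~$85$. Finally, Manivel's inequality~\cite{Man} and strict
unimodality carry the bound from squares to rectangles.

We keep the last step, and replace everything before it by the following lemma.

\begin{lemma}[Averaging Lemma]\label{l:avg}
For all even $n\ge2$ and all $d\ge1$, we have
$$
\de_{nd}(n,2d)\cdot\binom{nd+3}{3}\,\ge\,\binom{n+d}{d}.
$$
\end{lemma}

The idea is simple. A real polynomial cannot vanish on too many orbits of
$\SU(2)$, since the average of its square is a nonzero invariant vanishing
on the same orbits. On the other hand, vanishing on one orbit imposes few
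linear conditions. Hence there must be many invariants.

The lemma concerns only the middle coefficient, but this is enough. It yields
the following result, from which we deduce Theorem~\ref{t:main}.

\begin{thm}\label{t:strong}
In the notation of Theorem~\ref{t:main}, let $d=\lfloor\sqrt s/2\rfloor-4$.
If $d\ge4$, then
$$
\de_k(\ell,m)\,\ge\,\binom{3d}{d}\Big/\binom{2d^2+3}{3}.
$$
Moreover, there is a universal constant $B>0$ such that, for every value of~$d$,
$$
\de_k(\ell,m)\,>\,B\,\frac{\beta^{\sqrt s}}{s^{13/4}}\,,\qquad\text{where}\quad
\beta=\frac{3\sqrt3}{2}\,.
$$
\end{thm}

Besides standard facts on $\SU(2)$, our only input is the Cayley--Sylvester
theorem, recalled in Section~\ref{s:basic}. The Averaging Lemma is proved in
Section~\ref{s:avg}, and both theorems in Section~\ref{s:rect}. Like Pak and
Panova, we use strict unimodality. So that nothing is left hidden, we reprove
it in Section~\ref{s:strict} from a table with five rows. A reader who grants
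it can skip that section. Related work is discussed in Section~\ref{s:fin}.

\section{Definitions and basic results}\label{s:basic}

\subsection{Semi-invariants}
Let $V_\ell$ be the space of complex binary forms
$\sum_i\binom{\ell}{i}a_i\,x^{\ell-i}y^i$. In the ring
$\cc[V_\ell]=\cc[a_0,\dots,a_\ell]$, give $a_i$ \emph{degree}~$1$ and
\emph{weight}~$i$. A \emph{semi-invariant} is an element killed by the derivation
$D=\sum_{i\ge1} i\,a_{i-1}\,\partial/\partial a_i$. An \emph{invariant} is an
element fixed by $\mathrm{SL}_2(\cc)$, or equivalently, killed by~$\sltwo$.

\begin{thm}[Cayley--Sylvester, \cite{Syl}]\label{t:cs}
For $0\le k\le\ell m/2$, the semi-invariants of degree $m$ and weight $k$ in
$\cc[V_\ell]$ form a space of dimension $\de_k(\ell,m)$. For $k=\ell m/2$,
this is the space of all invariants of degree~$m$.
\end{thm}

Indeed, the polynomials of degree $m$ form an $\sltwo$-module with raising
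operator~$D$. The $p_k(\ell,m)$ monomials of weight $k$ span its eigenspace
with eigenvalue $\ell m-2k\ge0$, and $D$ maps this eigenspace onto the next
one. A highest weight vector with eigenvalue $0$ is an invariant.

\subsection{Monotonicity}
Clearly, $\de_k(\ell,m)=\de_k(m,\ell)$ and $\de_0(\ell,m)=1$. The next lemma
is a special case of Manivel's inequality. For its proof by semi-invariants,
cf.\ Chen and Jia~\cite{CJ1,CJ2}.

\begin{lemma}\label{l:mono}
Let $0\le k\le \ell m/2$ and $0\le j\le \ell e/2$. If $\de_j(\ell,e)>0$, then
$$\de_{k+j}(\ell,m+e)\,\ge\,\de_k(\ell,m).$$
\end{lemma}

\begin{proof}
Multiply by a nonzero semi-invariant of degree $e$ and weight~$j$. This map is
injective, and it preserves the kernel of the derivation~$D$.
\end{proof}

\section{Bounds via averaging}\label{s:avg}

\subsection{Real binary forms}\label{ss:real}
The group $G=\SU(2)$ is the unit sphere in the space $\mathbb H\cong\rr^4$ of matrices
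$$
g=\begin{pmatrix}u&-\bar v\\ v&\bar u\end{pmatrix},\qquad u,v\in\cc .
$$
All these matrices commute with the map $J(x,y)=(-\bar y,\bar x)$, which
satisfies $J^2=-1$. Let $n$ be even. Then $f\mapsto\overline{f\circ J}$ is an
antilinear involution of~$V_n$. Its fixed points form a real vector space $W$
of dimension $n+1$, such that $V_n=W\oplus iW$, and $w\circ g\in W$ for all
$w\in W$ and $g\in\mathbb H$.

Restriction to $W$ identifies $\cc[V_n]$ with $\cc\otimes\rr[W]$, compatibly
with the action of~$G$. Since $G$ is connected and its Lie algebra spans
$\sltwo$ over~$\cc$, the $G$-invariants in $\cc[V_n]$ are exactly the invariants.
Denote by $I$ the space of $G$-invariant real homogeneous polynomials of
degree $2d$ on~$W$. Theorem~\ref{t:cs} gives
$$
N\,:=\,\dim_\rr I\,=\,\de_{nd}(n,2d).
$$

\subsection{Proof of the Averaging Lemma}
Evaluations at points of $W$ span the dual space of~$I$. Thus we can choose
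$w_1,\dots,w_N\in W$ such that no nonzero element of $I$ vanishes at all of them.

Let $P$ be a real homogeneous polynomial of degree $d$ on~$W$. For each $i$,
the function $P_i(g):=P(w_i\circ g)$ is a real homogeneous polynomial of
degree $nd$ on $\mathbb H\cong\rr^4$. The linear map
$$
P\ \longmapsto\ (P_1,\dots,P_N)
$$
goes from a space of dimension $\binom{n+d}{d}$ to a space of dimension
$N\binom{nd+3}{3}$. It remains to show that it is injective.

Suppose all $P_i$ are zero. Using the Haar measure on $G$, define
$$
Q(w)\,:=\,\int_G P(w\circ g)^2\,dg .
$$
Then $Q\in I$, and $Q(w_i)=0$ for all~$i$. Therefore $Q=0$. The integrand is
continuous and nonnegative, so it vanishes for all $w$ and~$g$. Taking $g=1$
gives $P=0$. \qed

\section{Strict unimodality}\label{s:strict}

Call a pair $(\ell,m)$ \emph{strict} if $\de_k(\ell,m)>0$ for all
$2\le k\le\ell m/2$. The proof below is a variation on the induction
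in~\cite{PP1}, with a smaller base.

\begin{prop}[\cite{PP1}]\label{p:strict}
All pairs $(\ell,m)$ with $\ell,m\ge8$ are strict.
\end{prop}

\begin{proof}
Call $(\ell,e)$ \emph{central} if $\ell e$ is even and $\de_{\ell e/2}(\ell,e)>0$.
Both notions are symmetric in the two coordinates. By Lemma~\ref{l:mono}, if
two central pairs share one coordinate, then adding their other coordinates
gives a central pair. Since $\de_2(2,2)=\de_6(4,3)=1$, the following pairs are central:
$$
(\ell,2)\ \text{ for even }\ell\ge 2,\qquad (8,3),\qquad (\ell,4)\ \text{ for all }\ell\ge2 .
$$

Suppose $(\ell,m)$ is strict and $(\ell,e)$ is central, where $\ell,m\ge5$ and
$e\le4$. Then $(\ell,m+e)$ is strict. Indeed, let $M=\lfloor\ell m/2\rfloor$,
and apply Lemma~\ref{l:mono} with $j=0$ and with $j=\ell e/2$. This gives
positivity on $[2,M]$ and on $[2+\ell e/2,\,M+\ell e/2]$. No integer lies
between these intervals, since $\ell e/2\le 2\ell<M$.

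Expanding $(1-q)\binom{m+\ell}{m}_q$ shows that five pairs are strict:
$$
\begin{array}{c|l}
(\ell,m)&\de_2,\ \de_3,\ \dots,\ \de_{\lfloor \ell m/2\rfloor}\\ \hline
(5,5)&1,1,2,2,2,2,3,2,2,1,1\\
(5,7)&1,1,2,2,3,3,4,4,5,4,5,4,4,3,2,1\\
(7,7)&1,1,2,2,4,4,5,6,8,8,11,10,12,12,13,12,13,11,10,9,7,4,3\\
(8,5)&1,1,2,2,3,3,5,4,6,5,7,5,7,5,6,3,4,1,2\\
(10,9)&1,1,2,2,4,4,7,8,11,12,18,19,26,29,37,40,51,53,66,\\
&70,82,86,101,102,116,118,130,129,142,135,146,138,\\
&143,131,136,117,118,98,94,70,66,37,32,5
\end{array}
$$
Steps of size $4$ in either coordinate lead from the first three rows to all
pairs of odd integers $\ell,m\ge5$. Steps of size $2$ and $3$ lead from $(8,5)$
to $(8,m)$ for all $m\ge8$. In particular, $(10,8)$ is strict. Steps of size $2$
lead from $(10,8)$ and $(10,9)$ to $(10,m)$ for all $m\ge8$. Finally, steps of
size $4$ in the first coordinate reach all even $\ell\ge8$ and all $m\ge8$.
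The remaining pairs follow by symmetry.
\end{proof}

\section{From squares to rectangles}\label{s:rect}

Throughout this section, $x=\sqrt s$ and $d=\lfloor x/2\rfloor-4$, so that
$x-10<2d\le x-8$.

\subsection{Proof of Theorem~\ref{t:strong}}
We cut a square out of the rectangle, as in~\cite[\S6.2]{PP2}. Suppose $d\ge4$
and put $n=2d$. Then $8\le n\le\ell-8\le m-8$, so the pairs $(n,\ell-n)$ and
$(\ell,m-n)$ are strict by Proposition~\ref{p:strict}. Let
$$
M_1=n(\ell-n)/2,\qquad M_2=\lfloor \ell(m-n)/2\rfloor .
$$
Since $n$ is even, $n^2/2+M_1+M_2=\lfloor\ell m/2\rfloor\ge k$. Also,
$k\ge x^2/2\ge n^2/2+4$. Hence we can write
$$
k\,=\,n^2/2+k_1+k_2,\qquad\text{with integers}\quad 2\le k_i\le M_i .
$$
Apply Lemma~\ref{l:mono} twice, and then the Averaging Lemma:
$$
\de_k(\ell,m)\,\ge\,\de_{k-k_2}(\ell,n)\,=\,\de_{k-k_2}(n,\ell)
\,\ge\,\de_{n^2/2}(n,n)\,\ge\,\binom{3d}{d}\Big/\binom{2d^2+3}{3}.
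$$
This is the first claim. By Stirling's formula, the right-hand side is at
least a positive constant times $\beta^{2d}/d^{13/2}$, and
$\beta^{2d}/d^{13/2}>\beta^{x-10}/x^{13/2}$. This gives the second claim for
$d\ge4$. For $d<4$, we have $4\le s<256$, and the bound $\de_k(\ell,m)\ge1$
suffices. \qed

\subsection{Proof of Theorem~\ref{t:main}}
Since $\beta>2$, Theorem~\ref{t:strong} already implies the inequality with
some universal $A>0$, which is the statement in~\cite{PP2}. Let us check the
value $A=0.004$ given in~\cite{PP3}.

The function $\varphi(x)=2^x/x^{9/2}$ is log-convex, with $\varphi(2)<1$ and
$\varphi(30)<250$. Thus, for $2\le x\le30$, we have
$\de_k(\ell,m)\ge1>A\varphi(x)$ by Proposition~\ref{p:strict}.

Now let $x>30$, so $d\ge11$. We have
$$
\binom{3d}{d}\ge\frac{(27/4)^d}{3d+1}\,,\qquad
(3d+1)\binom{2d^2+3}{3}\le5d^7,\qquad
\Bigl(\frac{27}{16}\Bigr)^{d/7}>\frac d5\,.
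$$
The first inequality comes from the largest term in the expansion of
$(\frac13+\frac23)^{3d}$, the second is immediate, and the third follows from
$\exp(y)\ge y\exp(1)$. Theorem~\ref{t:strong} now gives
$$
\de_k(\ell,m)\,>\,\frac{4^d}{5^8}\,>\,2^{2d-20}\,>\,2^{x-30}
\,>\,\frac{\varphi(x)}{\varphi(30)}\,>\,A\,\varphi(x),
$$
as desired. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
Producing invariants by integration over a compact form goes back to Hurwitz
and Weyl (see~\cite{Weyl}). It is also the classical way to show that
invariants separate the orbits of a compact group. Counting linear conditions
imposed by points is equally standard. What we have not found in the
literature is their combination in Lemma~\ref{l:avg}, or its use for
$q$-binomial coefficients.

\subsection{}
Other lower bounds through semi-invariants rest on explicit constructions,
see~\cite{CJ1,Mul,Pre}. For example, Prellberg~\cite[Lemma~1]{Pre} counts
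products of algebraically independent semi-invariants of degree at most three.
At $k=\ell m/2$, there is at most one such product.

In a different direction, Melczer, Panova and Pemantle~\cite{MPP} use a local
limit theorem to find the asymptotics of $\de_k(\ell,m)$ when $\ell=\Theta(m)$,
$k=\Theta(m^2)$ and $|k-\ell m/2|/m\to\infty$. Their result is much sharper
than ours in that range, which excludes the middle coefficient.

\subsection{}
As noted in~\cite[\S6.3]{PP2}, the approach through distinct odd parts cannot
give a base larger than~$2$. No base larger than $4$ is possible, because
$\de_k(\ell,\ell)<4^\ell$. We do not claim that $\beta$ is optimal. It appears
because the invariants of degree $2d$ are compared with all polynomials of
only half that degree.

\subsection{}
The introduction of~\cite{PP2} states two further theorems, both on the
Kronecker coefficients $g(\la,\mu,\nu)$ of~$S_n$. We have not used them. For
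the reader's convenience, we include short proofs, with no claim to new ideas.

The first is $k$-stability, since generalized in~\cite{SS}. The monotonicity
argument below is the one from~\cite{CHM,Man}.

\begin{prop}[{\cite[Thm.~1.1]{PP2}}]
For fixed $\la,\mu,\nu\vdash n$ and $k\ge1$, the sequence
$G_k(t)=g\bigl(\la+(t^k),\mu+(t^k),\nu+(tk)\bigr)$ is weakly increasing and bounded.
\end{prop}

\begin{proof}
Let $L\ge k$ bound the lengths of $\la,\mu,\nu$. By Schur--Weyl duality,
$G_k(t)$ is the dimension of the space of highest weight vectors of the
corresponding weight for $(\mathrm{GL}_L)^3$ in
$\mathrm{Sym}(\cc^L\otimes\cc^L\otimes\cc^L)=\cc[z_{abc}]$. The minor
$\det(z_{ab1})_{a,b\le k}$ is a highest weight vector of weight
$\bigl((1^k),(1^k),(k)\bigr)$. Multiplying by it gives $G_k(t)\le G_k(t+1)$.

Let $r=n-\nu_1$ and $H=S_{n+tk-r}$. By the branching rule, the irreducible
module of shape $\nu+(tk)$ has a nonzero $H$-fixed vector. So $G_k(t)$ is at
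most the dimension of the space of $H$-homomorphisms between the irreducible
modules of shapes $\la+(t^k)$ and $\mu+(t^k)$. Each of these restricts to a
sum of at most $L^r$ irreducible $H$-modules. Thus $G_k(t)\le L^{2r}$.
\end{proof}

The second is the character bound. Here we only condense the original proof.

\begin{prop}[{\cite[Thm.~1.2]{PP2}}]
Let $\la,\mu\vdash n$, where $\mu$ is self-conjugate with principal hook
lengths $\widehat\mu$. Then $g(\la,\mu,\mu)\ge|\chi^\la(\widehat\mu)|$.
\end{prop}

\begin{proof}
Assume $n\ge2$. By~\cite[\S2.5]{JK}, the character $\chi^\mu$ vanishes off
$A_n$, and on $A_n$ it is the sum of two distinct irreducible characters
$\psi_+$ and $\psi_-$, which agree outside the cycle type~$\widehat\mu$.
Taking inner products over~$A_n$, we get
\begin{align*}
\langle\chi^\la(\psi_++\psi_-),\,\psi_++\psi_-\rangle&\,=\,2\,g(\la,\mu,\mu),\\
\langle\chi^\la(\psi_+-\psi_-),\,\psi_+-\psi_-\rangle&\,=\,2\,\chi^\la(\widehat\mu).
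\end{align*}
The first line is a sum of four nonnegative integers, and the second is a
signed sum of the same four integers.
\end{proof}

\end{document}
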